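\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}
\def\eps{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\supp}{\operatorname{supp}}

\title[Causal operators on the half-line]{Weighted inequalities for causal operators on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a causal linear operator which satisfies $L^p$ estimates for all Muckenhoupt weights satisfies them for all of Sawyer's one-sided weights. No kernel is required. Such an operator is bounded on every Banach function space $\E$ for which the backward maximal operator is bounded on $\E$ and the forward one on $\E'$, and these are exactly the spaces in which the heat equation has maximal regularity. Sparse bounds pass to a one-sided form without loss. This extends the one-sided $A_2$ theorem to operator valued kernels and to $L^r$-H\"ormander conditions. An example shows that, for a general causal operator, the growth of the norm in the weight constant need not be preserved.
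\end{abstract}

\maketitle

\section{Motivation and description of the main result}

The solution of an evolution equation at time $t$ depends only on the data up to time $t$. For this reason maximal regularity estimates hold for more weights in time than Muckenhoupt's theory predicts, for instance for all powers $t^\gamma$ with $\gamma<p-1$. Such one-sided estimates are usually proved by going through Calder\'on-Zygmund theory anew, with the kernel of the operator in hand. The purpose of this article is to show that they follow from the classical estimates and causality alone.

We first fix the notation. Let $X$ and $Y$ be Banach spaces; all their norms are written $|\cdot|$. Functions on $\R_+=(0,\infty)$ are extended by zero, and $L_c^\infty(\R_+;X)$ consists of the bounded measurable functions with bounded support. For $F\ge0$ we write $F(I)=\int_IF\ud t$ and $F(a,b)=\int_a^bF\ud t$. The uncentred maximal operator, taken over open intervals, is $M$; its weak $(1,1)$ constant is at most $2$. We set
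\[
M^-f(t)=\sup_{h>0}\frac1h\int_{t-h}^t|f|,\qquad M^+f(t)=\sup_{h>0}\frac1h\int_t^{t+h}|f|,
\]
and $M_\alpha f=(M|f|^\alpha)^{1/\alpha}$, and similarly $M^\pm_\alpha$. A weight is a measurable function which is positive and finite almost everywhere. For $1<p<\infty$, the Muckenhoupt constant $[v]_{A_p}$ is computed over the intervals in $\R_+$, and Sawyer's class $A_p^-$ \cite{Sw} is defined by
\[
[w]_{A_p^-}:=\sup_{0\le a<b<c}\frac1{(c-a)^p}\int_b^cw\ud t\,\Big(\int_a^bw^{1-p'}\ud t\Big)^{p-1}<\infty .
\]
Clearly $[v]_{A_p^-}\le[v]_{A_p}$, and $A_p^-$ contains every decreasing weight.

A \emph{causal operator} is a bounded linear operator $T:L^{p_0}(\R_+;X)\to L^{p_0}(\R_+;Y)$, for some $p_0\in(1,\infty)$, such that $Tf=0$ on $(0,\tau)$ whenever $f=0$ on $(0,\tau)$. We put
\[
N_p(T,\kappa):=\sup\big\{\|T\|_{L^p_v\to L^p_v}:[v]_{A_p}\le\kappa\big\},
\]
the norms being computed on $L_c^\infty(\R_+;X)$. The standard examples are the \emph{singular integral operators} whose kernel vanishes for $t<s$. Here $T$ is bounded on some $L^{p_0}$, and $Tf(t)=\int K(t,s)f(s)\ud s$ for $f\in L_c^\infty(\R_+;X)$ and almost all $t\notin\supp f$. The kernel $K$ is measurable with values in $\mathcal L(X,Y)$, and $K(t,\cdot)$ is locally integrable away from $t$. Chill \& Kr\'ol \cite{CK} considered the conditions
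\begin{gather}
\sup_{s,h>0}\int_{s+2h}^\infty|K(t,s)-K(t,s+h)|\ud t<\infty, \tag{$D_{1,+}$}\\
\sup_{0<h<t}\sum_{m\ge1}(2^mh)^{1/r'}\,\|K(t,\cdot)-K(t-h,\cdot)\|_{L^r(J_m(t,h))}<\infty, \tag{$D'_{r,+}$}
\end{gather}
where $J_m(t,h)=\{s>0:2^mh<t-s\le2^{m+1}h\}$. Their main result \cite[Theorem 4.3]{CK} assumes $(D_{1,+})$ and $(D'_{r,+})$ for all $r<\infty$. It asserts that $T$ is bounded on the weighted space $\E_w$ whenever $\E$ is rearrangement invariant with Boyd indices $p_\E,q_\E\in(1,\infty)$ and $w\in A^-_{p_\E}$. Scalar convolution kernels had been treated by Aimar, Forzani \& Mart\'in-Reyes \cite{AFM}.

Later work concerns the size of the norm. Chen, Han \& Lacey \cite{CHL} conjectured a one-sided $A_2$ theorem. Hyt\"onen \& Ros\'en \cite{HR} found a partly causal sparse domination, and Green, Petrov \& Wick \cite{GPW} proved the conjecture up to a logarithm. Very recently Lerner \cite{Le} and Wu \& Xie \cite{WX} obtained the optimal bound $C[w]_{A_p^-}^{\max\{1,1/(p-1)\}}$ for scalar kernels with a pointwise size estimate and a Dini modulus of continuity. Wu \& Xie also prove mixed $A_p$--$A_\infty$ bounds, which we do not consider.

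Our main result, Theorem \ref{main}, replaces the assumptions on the kernel by a necessary and sufficient condition. Call a Banach function space $\E$ over $\R_+$ \emph{admissible} if $M^-$ is bounded on $\E$ and $M^+$ is bounded on the associate space $\E'$. For a causal operator $T$ we prove that the following properties are equivalent:
\begin{itemize}
\item for some $p$, $T$ is bounded on $L^p_v$ for all $v\in A_p$;
\item for every $p$, $T$ is bounded on $L^p_w$ for all $w\in A^-_p$;
\item $T$ is bounded on every admissible space.
\end{itemize}
As usual, the bounds are understood to be uniform when the constants of the weights, or the norms of $M^\pm$, stay bounded. The spaces $\E_w$ of \cite{CK} are admissible. The class of admissible spaces cannot be enlarged: by Theorem \ref{heat}, the heat equation has maximal regularity in $\E$ only if $\E$ is admissible.

For kernels satisfying $(D_{1,+})$ and $(D'_{r,+})$ with a single $r\in(1,\infty]$, Theorem \ref{sharp} gives
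\begin{equation}\label{intro}
\|T\|_{L^p_w\to L^p_w}\le C\,[w]_{A^-_{p/r'}}^{\max\{1,\,1/(p-r')\}}\qquad(r'<p<\infty).
\end{equation}
This is the exponent of the two-sided theory; see Bernicot, Frey \& Petermichl \cite{BFP} and Li \cite{Li}. For $r=\infty$ it is the one-sided $A_2$ theorem, now for operator valued kernels and with no size estimate. One would like the passage from $A_p$ to $A_p^-$ to be free of loss for every causal operator, that is, $\|T\|_{L^p_w\to L^p_w}\le CN_p(T,C[w]_{A_p^-})$. Theorem \ref{counter} shows that this is false. We have not determined the smallest possible loss.

The main ingredient is Theorem \ref{dom}, which dominates $T$ by a one-sided bilinear maximal function. For scalar Dini kernels this maximal function and the domination are due to Lerner \cite[Theorem 1.2]{Le}, whose proof rests on maximal truncations and smoothness of the kernel. We use instead a random splitting of the supports. We combine it with partitions that halve the mass of a function, which go back to Mart\'in-Reyes \cite{MR} and appear also in \cite{CK,Le}. Two other steps have two-sided predecessors. Away from the endpoints, weighted estimates are known to imply sparse bounds; see Laukkarinen \& Lorist \cite{LL}, and compare Proposition \ref{suff}(a). The function spaces on which all Calder\'on-Zygmund operators are bounded were described by Rutsky \cite{Ru} and Nieraeth \cite{Ni}; compare Proposition \ref{nec}.

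Section \ref{s2} contains the estimates for maximal functions, Section \ref{s3} the domination theorem, and Section \ref{s4} the main result. The counterexample is constructed in Section \ref{s5}, and Section \ref{s6} is devoted to evolution equations.

\section{One-sided maximal functions on a half-line}\label{s2}

For $\alpha,\beta\in[1,\infty)$, $f\in L_c^\infty(\R_+;X)$ and $g\in L_c^\infty(\R_+)$ we define
\[
\cB_{\alpha,\beta}(f,g)(t):=\sup_{a<t<b}\Big(\frac1{b-a}\int_a^t|f|^\alpha\Big)^{1/\alpha}\Big(\frac1{b-a}\int_t^b|g|^\beta\Big)^{1/\beta}.
\]
This function is bounded and lower semicontinuous. It increases with $\alpha$ and $\beta$, and it is at most $M^-_\alpha f\cdot M^+_\beta g$.

\begin{theorem}\label{Bw}
Let $1\le\alpha<p<\infty$ and $\gamma=\max\{1,1/(p-\alpha)\}$. There is $C=C(\alpha,p)$ such that, for all $w\in A^-_{p/\alpha}$ and all $f$, $g$ as above,
\[
\int_{\R_+}\cB_{\alpha,1}(f,g)\ud t\le C\,[w]_{A^-_{p/\alpha}}^\gamma\,\|f\|_{L^p_w}\,\|g\|_{L^{p'}_{w^{1-p'}}}.
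\]
\end{theorem}

The one-sided condition controls integrals of $w^{1-q'}$ and $w$ over adjacent intervals. The next lemma shows that they may be allowed to overlap in a suitable place.

\begin{lemma}\label{overlap}
Let $w\in A_q^-$, $\sigma=w^{1-q'}$ and $\kappa=[w]_{A_q^-}$. If $0\le a<b<c<d$ and $d-a\le4(c-b)$, then there are $b\le x<y\le c$ with
\[
\sigma(a,y)^{q-1}\,w(x,d)\le64^q\kappa\,(y-x)^q .
\]
\end{lemma}

\begin{proof}
Suppose not. Put $S(t)=\sigma(a,t)$, $W(t)=w(t,d)$, $P=S^{q-1}W$ and $\delta_k=2^{-k-3}(c-b)$. Let $D_0=[b,c]$, and obtain $D_{k+1}$ by shortening $D_k$ by $\delta_k$ at both ends. We claim that $P\le\kappa(32\delta_k)^q$ on $D_k$. For $k=0$ this is the $A_q^-$ condition. Assume it for $k$, and let $t\in D_{k+1}$, $\delta=\delta_k$. Then
\[
S(t)^{q-1}W(t-\delta)>2^qP(t-\delta),\qquad S(t+\delta)^{q-1}W(t)>2^qP(t+\delta),
\]
since both left-hand sides exceed $64^q\kappa\delta^q$. Hence $S(t)\ge2S(t-\delta)$ and $W(t)\ge2W(t+\delta)$, so that
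\[
P(t)\le2^q\sigma(t-\delta,t)^{q-1}w(t,t+\delta)\le\kappa(4\delta)^q\le\kappa(32\delta_{k+1})^q .
\]
This proves the claim. The midpoint of $[b,c]$ belongs to every $D_k$, so $P$ vanishes there, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Bw}]
Let $q=p/\alpha$, let $\sigma$ and $\kappa$ be as in the lemma, and put $F=|f|^\alpha$, $G=|g|$, $\tau=1+1/\alpha$. Let $\Phi$ be the uncentred maximal function of $F/\sigma$ with respect to $\sigma\ud t$, and $\Psi$ that of $G/w$ with respect to $w\ud t$. In dimension one these maximal operators have $L^s$ bounds, $s>1$, which do not depend on the measure. Since $\sigma^{q-1}w=1$, we have
\[
\Xi:=(\sigma\Phi)^{1/\alpha}\,w\Psi=(\Phi^q\sigma)^{1/p}(\Psi^{p'}w)^{1/p'},
\]
and H\"older's inequality gives
\begin{equation}\label{Xi}
\int_{\R_+}\Xi\ud t\le C\,\|f\|_{L^p_w}\|g\|_{L^{p'}_{w^{1-p'}}}.
\end{equation}

Let $a,b,c,d$ and $J=(x,y)$ be as in Lemma \ref{overlap}. On $J$ put $\xi=|J|\sigma/\sigma(a,y)$ and $\eta=|J|w/w(x,d)$. Testing $\Phi$ on $(a,y)$ and $\Psi$ on $(x,d)$, we find that
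\[
\Xi\ge F(a,b)^{1/\alpha}G(c,d)\,|J|^{-\tau}\xi^{1/\alpha}\eta\quad\text{on }J.
\]
By the lemma, $\xi^{q-1}\eta\ge(64^q\kappa)^{-1}$. By Chebyshev's inequality, $\xi,\eta\le4$ on at least half of $J$. As $\gamma\ge1$ and $\gamma(q-1)\ge1/\alpha$, on that half we have $\xi^{1/\alpha}\eta\ge c(\xi^{q-1}\eta)^\gamma\ge c\kappa^{-\gamma}$. Therefore
\begin{equation}\label{gap}
F(a,b)^{1/\alpha}G(c,d)\le C\kappa^\gamma\Big(\int_b^c\Xi^{1/\tau}\ud t\Big)^\tau .
\end{equation}

The function $B(t)=\sup_{h>0}h^{-\tau}F(t-h,t)^{1/\alpha}G(t,t+h)$ is finite and majorises $\cB_{\alpha,1}(f,g)$. We have
\begin{align*}
F(t-h,t)^{1/\alpha}G(t,t+h)\le{}&F(t-h,t-\tfrac h2)^{1/\alpha}G(t,t+h)\\
&+F(t-\tfrac h2,t)^{1/\alpha}G(t+\tfrac h2,t+h)+(\tfrac h2)^\tau B(t).
\end{align*}
The first two terms are covered by \eqref{gap}, after the intervals have been intersected with $\R_+$. Hence $B\le C\kappa^\gamma(M\Xi^{1/\tau})^\tau+2^{-\tau}B$. We absorb the last term, and conclude by \eqref{Xi} and the boundedness of $M$ on $L^\tau$.
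\end{proof}

A \emph{Banach function space} $\E$ is an order ideal of measurable functions, with a complete lattice norm, which has the Fatou property and contains a function that is positive almost everywhere. Its associate space $\E'$, taken with respect to Lebesgue measure, is of the same kind, and $\E''=\E$ isometrically; see \cite{LN}. We write $m_-$ for the norm of $M^-$ on $\E$ and $m_+$ for the norm of $M^+$ on $\E'$. The following lemma is a one-sided form of a result of Lerner \& Ombrosi \cite{LO}.

\begin{lemma}\label{self}
If $m_-<\infty$ and $1\le\alpha\le1+1/(8m_-)$, then $\|M^-_\alpha f\|_\E\le4m_-\|f\|_\E$. The same holds for $M^+$, $m_+$ and $\E'$.
\end{lemma}

\begin{proof}
Put $\kappa=2m_-$ and $\delta=1/(4\kappa)$. Rubio de Francia's series $u=\sum_{k\ge0}\kappa^{-k}(M^-)^k|f|$ satisfies $|f|\le u$, $\|u\|_\E\le2\|f\|_\E$ and $M^-u\le\kappa u$. The last inequality holds for $u_n=\min\{u,n\}$, too. Fix $I=(a,t)\subseteq\R_+$ and $\lambda>\lambda_0:=M^-u(t)$, and let $O=\{x\in I:M^-(u_n\chi_I)(x)>\lambda\}$. At the right endpoint of each component of $O$ we have $M^-(u_n\chi_I)\le\lambda$, so $u_n(O)\le\lambda|O|$. Consequently
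\[
u_n(I\cap\{u_n>\lambda\})\le\lambda\,|I\cap\{\kappa u_n>\lambda\}| .
\]
Multiplying by $\delta\lambda^{\delta-1}$ and integrating over $\lambda>\lambda_0$, we obtain
\[
\int_Iu_n^{1+\delta}\le\lambda_0^{1+\delta}|I|+\delta\kappa^{1+\delta}\int_Iu_n^{1+\delta}.
\]
Since $\delta\kappa^{1+\delta}\le1/2$, it follows that $M^-_{1+\delta}u\le2M^-u$, and this gives the assertion. The proof for $M^+$ is symmetric.
\end{proof}

\section{The bilinear inequality}\label{s3}

In this section $T$ is a causal operator, $f\in L_c^\infty(\R_+;X)$, $g\in L_c^\infty(\R_+)$, and
\[
\Lambda(f,g):=\int_{\R_+}|Tf|\,|g|\ud t .
\]

\begin{definition}
Let $\alpha,\beta\in[1,\infty)$. The pair $(f,g)$ is \emph{separated} if $M_\alpha f\le1$ almost everywhere on $\{g\neq0\}$ and $M_\beta g\le1$ almost everywhere on $\{f\ne0\}$. We denote by $[T]_{\alpha,\beta}$ the least constant such that, for all separated pairs,
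\[
\Lambda(f,g)\le[T]_{\alpha,\beta}\Big(\int|f|^\alpha+\int|g|^\beta\Big).
\]
\end{definition}

This condition makes no reference to the direction of time. Together with causality it yields a one-sided estimate.

\begin{theorem}\label{dom}
If $T$ is causal and $[T]_{\alpha,\beta}<\infty$, then for all $f$ and $g$
\[
\Lambda(f,g)\le2^{15}\,[T]_{\alpha,\beta}\int_{\R_+}\cB_{\alpha,\beta}(f,g)\ud t .
\]
\end{theorem}

We prepare the proof with two lemmas, and abbreviate $\cB=\cB_{\alpha,\beta}$. Let $f$ and $g$ vanish outside a bounded open interval $I\subseteq\R_+$, and let $\Omega\subseteq I$ be open, with components $J_k$. Let $\eps_k$ be independent random variables taking the values $0$ and $2$ with probability $1/2$, and put
\[
f_\eps=f\chi_{I\setminus\Omega}+\sum_k\eps_kf\chi_{J_k},\qquad g_\eps=g\chi_{I\setminus\Omega}+\sum_k(2-\eps_k)g\chi_{J_k}.
\]
On each $J_k$ one of the functions $f_\eps$, $g_\eps$ vanishes. The expectation is denoted by $\mathbf E$.

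\begin{lemma}\label{dec}
We have $\Lambda(f,g)\le\mathbf E\,\Lambda(f_\eps,g_\eps)+\sum_k\Lambda(f\chi_{J_k},g\chi_{J_k})$.
\end{lemma}

\begin{proof}
In $L^{p_0}(\R_+;X)$ we have $f=\mathbf Ef_\eps$ and $f\chi_{I\setminus J_k}=\mathbf E[(2-\eps_k)f_\eps]$. Since $\Lambda$ is a continuous seminorm in its first argument,
\begin{align*}
\Lambda(f,g\chi_{I\setminus\Omega})&\le\mathbf E\,\Lambda(f_\eps,g\chi_{I\setminus\Omega}),\\
\Lambda(f,g\chi_{J_k})&\le\mathbf E\,\Lambda\big(f_\eps,(2-\eps_k)g\chi_{J_k}\big)+\Lambda(f\chi_{J_k},g\chi_{J_k}).
\end{align*}
It remains to add these inequalities.
\end{proof}

\begin{lemma}\label{bdd}
If $f$ and $g$ vanish outside $I$ and $\cB(f,g)\le1$ everywhere, then $\Lambda(f,g)\le2^{11}[T]_{\alpha,\beta}\,|I|$.
\end{lemma}

\begin{proof}
Let $I=(a,b)$, $F=|f|^\alpha$ and $G=|g|^\beta$. We may assume that $F(I)>0$. Choose $b=t_0>t_1>\cdots$ with $F(a,t_i)=2^{-i}F(I)$, and put
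\[
I_i=(t_{i+1},t_i),\quad\ell_i=t_i-t_{i+2},\quad F_i=F\chi_{(a,t_i)},\quad G_i=G\chi_{I_i}.
\]
Then $\sum\ell_i\le2|I|$. From now on we consider only those $i$ for which $G(I_i)>0$. Define $\lambda_i$ and $\mu_i$ by $\lambda_i^\alpha=16\|F_i\|_1/\ell_i$ and $\mu_i^\beta=16\|G_i\|_1/\ell_i$. Since $\|F_i\|_1=4F(t_{i+2},t_{i+1})$, the inequality $\cB(f,g)(t_{i+1})\le1$ implies that $\lambda_i\mu_i\le2^{10}$. The open set
\[
\Omega=I\cap\bigcup_i\big(\{MF_i>\lambda_i^\alpha\}\cup\{MG_i>\mu_i^\beta\}\big)
\]
has measure at most $\sum\ell_i/4\le|I|/2$. We form $f_\eps$ and $g_\eps$ with this set. By causality, $Tf_\eps=0$ to the left of $\inf t_i$, and $Tf_\eps=T(f_\eps\chi_{(a,t_i)})$ on $I_i$. Hence
\[
\Lambda(f_\eps,g_\eps)=\sum_i4\lambda_i\mu_i\,\Lambda(f^i,g^i),\qquad f^i=\frac{f_\eps\chi_{(a,t_i)}}{2\lambda_i},\quad g^i=\frac{g_\eps\chi_{I_i}}{2\mu_i}.
\]

Each pair $(f^i,g^i)$ is separated. Indeed, let $g^i(t)\ne0$, and let $R$ be an open interval containing $t$. In estimating the mean of $|f^i|^\alpha$ over $R$ we may assume that $R\subseteq I$. If $R\subseteq\Omega$, then $R$ lies in a component on which $f_\eps$ vanishes. Otherwise $R$ contains a point at which $MF_i\le\lambda_i^\alpha$, and the mean is at most $1$ because $|f^i|^\alpha\le F_i/\lambda_i^\alpha$. Thus $M_\alpha f^i(t)\le1$. The other condition is checked in the same way.

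It follows that $\Lambda(f^i,g^i)\le[T]_{\alpha,\beta}\,\ell_i/8$, and Lemma \ref{dec} gives
\[
\Lambda(f,g)\le2^{10}[T]_{\alpha,\beta}|I|+\sum_k\Lambda(f\chi_{J_k},g\chi_{J_k}),\qquad\sum_k|J_k|\le|I|/2 .
\]
The pairs $(f\chi_{J_k},g\chi_{J_k})$ again satisfy the hypothesis, so we may iterate. After $n$ steps the remainder is at most $2^{-n}|I|\,\|T\|_{L^{p_0}\to L^{p_0}}\|f\|_\infty\|g\|_\infty$, which tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dom}]
Let $f$ and $g$ vanish outside $I_0=(0,\tau)$. For $n\in\mathbb Z$ let $O_n=\{t\in I_0:\cB(f,g)(t)>2^n\}$, and let $\Sigma_n$ be the sum of $\Lambda(f\chi_J,g\chi_J)$ over the components $J$ of $O_n$. For large $n$ the set $O_n$ is empty.

Let $I$ be either $I_0$ or a component of $O_n$. Form $f_\eps$ and $g_\eps$ from $f\chi_I$, $g\chi_I$ and $\Omega=I\cap O_{n+1}$. We claim that
\begin{equation}\label{level}
\cB(f_\eps,g_\eps)\le2^{n+3}\quad\text{everywhere.}
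\end{equation}
Consider $a<t<b$ for which the product in the definition of $\cB(f_\eps,g_\eps)(t)$ is nonzero; then $t\in I$. If $t\notin\Omega$, the product is at most $4\cB(f,g)(t)\le2^{n+3}$. Suppose that $t$ lies in a component $(c,d)$ of $\Omega$. If $g_\eps$ vanishes on $(c,d)$, then $d<b$ and $d\in I\setminus\Omega$, and the product does not decrease when $t$ is replaced by $d$. If $f_\eps$ vanishes on $(c,d)$, we replace $t$ by $c$ instead. This proves \eqref{level}.

Lemmas \ref{dec} and \ref{bdd} now give, with $C=2^{14}[T]_{\alpha,\beta}$,
\[
\Lambda(f,g)\le\Sigma_{n+1}+C2^n|I_0|,\qquad\Sigma_n\le\Sigma_{n+1}+C2^n|O_n| .
\]
We sum the second inequality and let $n\to-\infty$ in the first. The result is $\Lambda(f,g)\le C\sum_n2^n|O_n|\le2C\int\cB(f,g)$.
\end{proof}

We next give three conditions under which the theorem applies.

\begin{proposition}\label{suff}
Let $T$ be a causal operator.
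\begin{itemize}
\item[(a)] If $1<\alpha\le p$ and $1<\beta\le p'$, then $[T]_{\alpha,\beta}\le N_p(T,c_p(\alpha')^{p-1}\beta')$.
\item[(b)] If $1/\alpha+1/\beta>1$ and, for all $f$ and $g$,
\begin{equation}\label{sparse}
\Lambda(f,g)\le C_0\int\sup_{I\ni t}\Big(\frac1{|I|}\int_I|f|^\alpha\Big)^{1/\alpha}\Big(\frac1{|I|}\int_I|g|^\beta\Big)^{1/\beta}\ud t,
\end{equation}
then $[T]_{\alpha,\beta}\le c_{\alpha,\beta}C_0$.
\item[(c)] If $T$ is a singular integral operator whose kernel vanishes for $t<s$ and satisfies $(D_{1,+})$ and $(D'_{r,+})$ for some $r\in(1,\infty]$, then $[T]_{r',1}<\infty$.
\end{itemize}
\end{proposition}

Every sparse bound with exponents $(\alpha,\beta)$ implies \eqref{sparse}. So, by (b) and Theorem \ref{dom}, such a bound for a causal operator can be made one-sided with the same exponents and a comparable constant.

\begin{proof}
Let $(f,g)$ be separated, and assume that $g\ge0$.

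(a) By the theorem of Coifman \& Rochberg \cite{CR}, the functions $u_1=\max\{1,M_\beta g\}$ and $u_2=\max\{1,M_\alpha f\}$ are $A_1$ weights, with constants at most $C\beta'$ and $C\alpha'$. Hence $v=u_1u_2^{1-p}$ satisfies $[v]_{A_p}\le c_p(\alpha')^{p-1}\beta'$. Almost everywhere on $\{f\ne0\}$ we have $u_1=1$ and $u_2\ge\max\{1,|f|\}$. Therefore $|f|^pv\le\min\{|f|,|f|^p\}\le|f|^\alpha$. In the same way $g^{p'}v^{1-p'}\le g^\beta$. The assertion follows from the inequalities of H\"older and Young.

(b) If both means over $I$ are nonzero, then both are at most $1$. Thus the integrand in \eqref{sparse} is at most $\min\{1,Mh\}^{1/\alpha+1/\beta}$, where $h=|f|^\alpha+g^\beta$. By the weak $(1,1)$ inequality its integral is at most $c_{\alpha,\beta}\|h\|_1$.

(c) Put $\alpha=r'$. The assumptions contain H\"ormander's condition in both variables, so $T$ is bounded on $L^q$ for all $q\in(1,\infty)$; see \cite{RRT}.

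We first reduce to a bounded $g$. On the open set $V=\{Mg>1\}$ we have $f=0$, and outside $V$ we have $g\le1$, almost everywhere. If a component $(c,d)$ of $V$ has $c\le0$, then $Tf=0$ on $(0,d)$, and we discard $g$ there. We split each other component into intervals $Q$ with $|Q|=\operatorname{dist}(Q,\{c,d\})$, starting from the middle third. Then $g(Q)\le2|Q|$. If $g(Q)>0$, then $M_\alpha f\le1$ at some point of $Q$. Since $f$ vanishes on $3Q$, it follows that $M_\alpha f\le2$ on $Q$. If $t-h<t$ are points of $Q$ and $s\le c$, then $t-s>2h$. So $(D'_{r,+})$ and H\"older's inequality give
\[
|Tf(t)-Tf(t-h)|\le CM_\alpha f(t)\le2C
\]
for almost all such points. Let $\tilde g$ arise from $g$ by replacing it on each $Q$ by its mean. Then
\[
\Lambda(f,g)\le\Lambda(f,\tilde g)+C\int g,\qquad0\le\tilde g\le2,\qquad\int\tilde g\le\int g,
\]
and $M_\alpha f\le2$ almost everywhere on $\{\tilde g\ne0\}$.

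Now let $P$ run through the maximal dyadic intervals on which the mean of $|f|^\alpha$ exceeds $3\cdot2^\alpha$. Then $\tilde g=0$ almost everywhere on $3P$. In the associated Calder\'on-Zygmund decomposition $f=f_0+\sum b_P$ we have $|f_0|\le C$ and $\int|f_0|^\alpha+\sum\|b_P\|_1\le C\int|f|^\alpha$. The function $Tb_P$ vanishes to the left of $P$. To the right of $3P$ we use $\int b_P=0$ and $(D_{1,+})$, with $s+h$ the right endpoint of $P$. This gives $\Lambda(b_P,\tilde g)\le C\|b_P\|_1$. Finally, with $q=\alpha+1$,
\[
\Lambda(f_0,\tilde g)\le C\big(\|f_0\|_q^q+\|\tilde g\|_{q'}^{q'}\big)\le C\Big(\int|f|^\alpha+\int g\Big).\qedhere
\]
\end{proof}

\begin{theorem}\label{sharp}
Let $T$ be causal, $1\le\alpha<p<\infty$ and $[T]_{\alpha,1}<\infty$. Then for every $w\in A^-_{p/\alpha}$
\[
\|T\|_{L^p_w\to L^p_w}\le C(\alpha,p)\,[T]_{\alpha,1}\,[w]_{A^-_{p/\alpha}}^{\max\{1,\,1/(p-\alpha)\}}.
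\]
In particular, \eqref{intro} holds for the operators of Proposition \ref{suff}(c).
\end{theorem}

\begin{proof}
Combine Theorems \ref{dom} and \ref{Bw}, and take the supremum over $g$.
\end{proof}

The constants do not depend on the origin of the half-line, so the theorem carries over to $\R$. For $\alpha=1$ the exponent is optimal already for scalar kernels \cite{Le,WX}.

\section{Admissible Banach function spaces}\label{s4}

Recall that $\E$ is admissible if $m_-$ and $m_+$ are finite. The space $\E(\R_+;X)$ consists of the measurable functions $f:\R_+\to X$ with $|f|\in\E$.

\begin{theorem}\label{main}
For a causal operator $T$ the following are equivalent.
\begin{itemize}
\item[(i)] There is $p\in(1,\infty)$ such that $N_p(T,\kappa)<\infty$ for all $\kappa$.
\item[(ii)] For all $\alpha,\beta\in(1,\infty)$ there is $C$ such that $\Lambda(f,g)\le C\int\cB_{\alpha,\beta}(f,g)$ for all $f\in L_c^\infty(\R_+;X)$ and $g\in L_c^\infty(\R_+)$.
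\item[(iii)] For every admissible $\E$, the operator $T$ extrapolates to a bounded operator from $\E(\R_+;X)$ to $\E(\R_+;Y)$, with norm bounded by an increasing function of $m_-+m_+$.
\item[(iv)] For every $p\in(1,\infty)$ and every $w\in A_p^-$, the operator $T$ is bounded on $L^p_w$, with norm bounded by an increasing function of $[w]_{A_p^-}$.
\end{itemize}
If (i) holds for the exponent $p$, then
\begin{equation}\label{quant}
\|T\|_{\E\to\E}\le2^{19}\,m_-m_+\,N_p\big(T,C_p\,m_-^{p-1}m_+\big).
\end{equation}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). For $\alpha\le p$ and $\beta\le p'$ this is Proposition \ref{suff}(a) together with Theorem \ref{dom}. For larger exponents $\cB_{\alpha,\beta}$ only increases.

(ii)$\Rightarrow$(iii). Choose $\alpha,\beta>1$ as in Lemma \ref{self}. Then
\[
\Lambda(f,g)\le C\,\|M^-_\alpha f\|_\E\|M^+_\beta g\|_{\E'}\le16C\,m_-m_+\|f\|_\E\|g\|_{\E'}.
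\]
By monotone convergence in $g$ and the identity $\E''=\E$, we obtain $\|Tf\|_\E\le16Cm_-m_+\|f\|_\E$ for $f\in L_c^\infty(\R_+;X)\cap\E(\R_+;X)$. In particular $T$ is bounded on every $L^q$, $1<q<\infty$. By causality it therefore has consistent continuous extensions to the spaces $L^q_{loc}([0,\infty);X)$.

If $f\in\E(\R_+;X)$, then $M^-_\alpha f$ is finite almost everywhere. So $f\in L^\alpha_{loc}([0,\infty);X)$, and $Tf$ is defined. Let $f_n$ be the restriction of $f$ to $\{t<n:|f(t)|\le n\}$. Then $f_n\to f$ in $L^\alpha_{loc}$, and a subsequence of $(Tf_n)$ converges to $Tf$ almost everywhere. The Fatou property extends the estimate to $f$. The choice $\alpha=\min\{p,1+1/(8m_-)\}$, $\beta=\min\{p',1+1/(8m_+)\}$ gives \eqref{quant}.

(iii)$\Rightarrow$(iv). The associate space of $L^p_w$ is $L^{p'}_{w^{1-p'}}$. By Sawyer's theorem on the half-line \cite[Theorem 2.3, Corollary 2.6]{CK}, if $w\in A_p^-$, then $M^-$ is bounded on the first space and $M^+$ on the second. Both norms are controlled in terms of $p$ and $[w]_{A_p^-}$.

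(iv)$\Rightarrow$(i) follows from $[v]_{A_p^-}\le[v]_{A_p}$.
\end{proof}

\begin{remark}
The theorem contains \cite[Theorem 4.3]{CK}. Under the kernel conditions assumed there, (ii) holds by Proposition \ref{suff}(c) and Theorem \ref{dom}. The spaces $\E_w$ are admissible by Boyd's interpolation theorem, applied to $M^-$ and to $h\mapsto M^+(hw)/w$; see \cite[Proposition 4.1 and the proof of Theorem 4.3]{CK}.
\end{remark}

To see that admissibility is also necessary we use the averages $\cA_h\phi(t)=\frac1h\int_{t-h}^t\phi$. For order continuous spaces, the two-sided analogue of the next result is in \cite[Theorem A]{Ni}, where it is derived from a factorisation theorem. We give a direct proof.

\begin{proposition}\label{nec}
Let $\E$ be a Banach function space such that
\begin{equation}\label{sq}
\Big\|\Big(\sum_i(\cA_{h_i}\phi_i)^2\Big)^{1/2}\Big\|_\E\le C_0\Big\|\Big(\sum_i\phi_i^2\Big)^{1/2}\Big\|_\E
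\end{equation}
for all countable families of numbers $h_i>0$ and functions $\phi_i\ge0$. Then $\E$ is admissible.
\end{proposition}

\begin{proof}
By duality, the forward averages satisfy \eqref{sq} in $\E'$. After a reflection it therefore suffices to show that \eqref{sq} implies the boundedness of $M^-$ on a Banach function space $\E$ over $D$, where $D$ is $(0,\infty)$ or $(-\infty,0)$. By the Fatou property we need only consider bounded functions $0\le f\in\E$ with compact support in $D$.

Let $\Omega_k=\{t\in\R:M^-f(t)>2^k\}$. By the rising sun lemma, every component $(a,b)$ of $\Omega_k$ satisfies
\begin{equation}\label{sun}
f(a,t)\ge2^k(t-a)\quad(a<t\le b),\qquad f(a,b)=2^k(b-a).
\end{equation}
Fix $k_0$, and put $u=\chi_{D\cap\Omega_{k_0}}M^-f$. If $\phi\in\E$ is positive and $h$ is large, then $\cA_h\phi$ is bounded below on $D\cap\Omega_{k_0}$. Hence $u\in\E$. For an integer $n\ge1$ and for $k\ge k_0$ define
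\[
f_k=f\chi_{\Omega_k\setminus\Omega_{k+n}}+\frac1n\sum_{j=1}^n2^{k+j}\chi_{\Omega_{k+j}}.
\]
On $\Omega_l\setminus\Omega_{l+1}$ the sum over $j$ vanishes for $k\ge l$, and is at most $2^{1+\min\{k+n,l\}}$ for $k<l$. Therefore
\begin{equation}\label{fk}
\Big(\sum_{k\ge k_0}f_k^2\Big)^{1/2}\le n^{1/2}f+3n^{-1/2}u\quad\text{on }D.
\end{equation}

Let $(a,b)$ be a component of $\Omega_k$, and let $Z=[a,b]\setminus\Omega_{k+1}$. If $z<t$ belong to $Z$ and $1\le j\le n$, then $(z,t)\cap\Omega_{k+j}$ is a union of components of $\Omega_{k+j}$. By \eqref{sun},
\[
f\big((z,t)\cap\Omega_{k+n}\big)\le f\big((z,t)\cap\Omega_{k+j}\big)=2^{k+j}|(z,t)\cap\Omega_{k+j}|,
\]
and so $f_k(z,t)\ge f(z,t)$. For $m\in\mathbb Z$ let $z_m$ be the largest point of $Z$ not exceeding $a+4^m$. To the triple $i=(k,(a,b),m)$ we attach $h_i=4^{m+1}$ and $\phi_i=f_k\chi_{D\cap(z_{m-1},z_{m+1})}$. Then $\sum_i\phi_i^2\le2\sum_kf_k^2$.

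Let $t\in Z\cap D$ with $4^m<t-a\le4^{m+1}$. Since $z_{m-1}\notin\Omega_{k+1}$, we have $f(a,z_{m-1})\le2^{k+1}4^{m-1}$. Together with \eqref{sun} this gives
\[
\cA_{h_i}\phi_i(t)\ge4^{-m-1}f(z_{m-1},t)\ge4^{-m-1}\big(2^k4^m-2^{k+1}4^{m-1}\big)=2^{k-3}\ge u(t)/16 .
\]
Every point of $D\cap\Omega_{k_0}$ arises in this way. By \eqref{sq} and \eqref{fk},
\[
\|u\|_\E\le16\sqrt2\,C_0\big(n^{1/2}\|f\|_\E+3n^{-1/2}\|u\|_\E\big).
\]
We take $n\ge(140C_0)^2$, absorb the last term, and let $k_0\to-\infty$.
\end{proof}

\section{The dependence on the weight constant}\label{s5}

Theorem \ref{sharp} preserves the two-sided exponent, whereas \eqref{quant} involves a loss. Some loss is unavoidable.

\begin{theorem}\label{counter}
There is a positive causal operator $T$ on $L^2(\R_+)$ such that
\[
\sup_{v\in A_2}\frac{\|T\|_{L^2_v\to L^2_v}}{[v]_{A_2}^{1/2}}<\infty\qquad\text{and}\qquad\sup_{w\in A_2^-}\frac{\|T\|_{L^2_w\to L^2_w}}{[w]_{A_2^-}^{1/2}}=\infty .
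\]
\end{theorem}

We shall use the bilinear embedding theorem of Nazarov, Treil \& Volberg \cite{NTV}; see also \cite{LSU}. Let $\sigma$ and $\omega$ be finite measures, and let $c_J\ge0$ be indexed by finitely many dyadic intervals. Suppose that
\begin{equation}\label{test}
\int\Big(\sum_{J\subseteq Q}c_J\,\omega(J)\chi_J\Big)^2\ud\sigma\le\Theta\,\omega(Q)
\end{equation}
for all dyadic $Q$, and that the same holds with $\sigma$ and $\omega$ interchanged. Then $\phi\mapsto\sum c_J\chi_J\int_J\phi\ud\sigma$ has norm at most $C\Theta^{1/2}$ from $L^2(\sigma)$ to $L^2(\omega)$.

Fix an integer $n\ge2$ and a power of two $\rho\le1/(100n)$, and put $\Gamma=(2\rho)^{-2n}$. A dyadic interval $J$ is given four dyadic children of length $\rho|J|$. When $J$ is rescaled to $[0,1)$, they are
\[
L_1=[0,\rho),\quad R_1=[2\rho,3\rho),\quad L_2=[1-3\rho,1-2\rho),\quad R_2=[1-\rho,1).
\]
Let $B_i(J)$ be the convex hull of $L_i\cup R_i$. We start from $[n,n+1)$, which has height $0$, and subdivide repeatedly. The children of $J$ have the heights $h(L_i)=0$ and $h(R_i)=h(J)+1\bmod n$, taken in $\{0,\dots,n-1\}$. We set $\lambda_J=(2\rho)^{-h(J)}$.

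An interval is a \emph{leaf}, and is not subdivided, if it has height $0$ and the sum of $\lambda_J^2$ over its strict ancestors is at least $\Gamma$. The construction is finite. Let $U$ be the union of the leaves and $\cT$ the family of the other intervals. Since $\sum_{k<n}(2\rho)^{-2k}\le\Gamma$,
\begin{equation}\label{budget}
\Gamma\le\sum_{J\in\cT}\lambda_J^2\chi_J\le2\Gamma\quad\text{on }U.
\end{equation}
For $J\in\cT$ and $0\le k<n-h(J)$, let $\cR_k(J)$ consist of the $2^k$ intervals reached from $J$ by $k$ steps to a child $R_1$ or $R_2$. Put $\cR(J)=\bigcup_k\cR_k(J)$. Then
\begin{equation}\label{lam}
\lambda_{J'}|J'|=2^{-k}\lambda_J|J|\qquad(J'\in\cR_k(J)),
\end{equation}
and $\cT$ is the disjoint union of the \emph{blocks} $\cR(J)$ with $J\in\cT$, $h(J)=0$. The operator
\[
T_nf=\sum_{J\in\cT}\frac{\lambda_J}{|J|}\,\chi_{U\cap B_2(J)}\int_{U\cap B_1(J)}f\ud t
\]
is positive and causal. In the two lemmas below, the constants $C$ and $c$ are absolute.

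\begin{lemma}\label{upper}
For all $v\in A_2$ we have $\|T_n\|^2_{L^2_v\to L^2_v}\le Cn^{1/3}\Gamma\,[v]_{A_2}$.
\end{lemma}

\begin{proof}
Let $\omega=v\chi_U$ and $\sigma=v^{-1}\chi_U/[v]_{A_2}$, so that $\sigma(I)\omega(I)\le|I|^2$ for all intervals $I$. It suffices to verify \eqref{test} for $c_J=\lambda_J/|J|$, $J\in\cT$, with $\Theta=Cn^{1/3}\Gamma$. The argument is symmetric in $\sigma$ and $\omega$.

Put $\pi_J=\sigma(J)\omega(J)/|J|^2\le1$, $e_J=\lambda_J^2\omega(J)$ and $e=\sum_{J\subseteq Q}e_J$. By \eqref{budget}, $e\le2\Gamma\omega(Q)$. The left-hand side of \eqref{test} is at most
\begin{equation}\label{double}
2\sum_{J\subseteq Q}\lambda_J\omega(J)\sum_{J'\subseteq J}\lambda_{J'}\pi_{J'}\frac{|J'|}{|J|},
\end{equation}
where $J,J'\in\cT$. If $J'\notin\cR(J)$, then $J'$ lies in a block $\cR(J'')$ with $J''\subsetneq J$. By \eqref{lam}, all such $J'$ contribute at most $n\sum_{J''\subsetneq J}|J''|/|J|\le8\rho n\le\lambda_J$ to the inner sum. The intervals $J'\in\cR(J)$ with $\pi_{J'}\le1/n$ also contribute at most $\lambda_J$. These two parts of \eqref{double} add up to at most $4e$.

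Call $J'$ \emph{full} if $\pi_{J'}>1/n$. In that case choose $i$ with $\omega(B_i(J'))\ge\omega(J')/2$. Since $|B_i(J')|=3\rho|J'|$,
\[
\sigma(B_i(J'))\le18\rho^2|J'|^2/\omega(J')\le18\rho^2n\,\sigma(J')\le\sigma(J')/100 .
\]
Hence the difference
\[
\sigma(J')^{1/2}-2^{-1/2}\big(\sigma(R_1(J'))^{1/2}+\sigma(R_2(J'))^{1/2}\big),
\]
which is always nonnegative, is at least $\sigma(J')^{1/2}/5$ when $J'$ is full. Telescoping gives
\begin{equation}\label{tele}
\sum_k\ \sum_{J'\in\cR_k(J)\text{ full}}2^{-k/2}\Big(\frac{\sigma(J')}{\sigma(J)}\Big)^{1/2}\le5 .
\end{equation}
For $J'\in\cR_k(J)$ we have
\[
\pi_{J'}^3\le\frac{\pi_{J'}}{\pi_J}=4^k\,\frac{\sigma(J')\,e_{J'}}{\sigma(J)\,e_J}.
\]
So the term of the double sum in \eqref{double} which belongs to $(J,J')$ equals
\[
2^{-k}e_J\pi_{J'}\le e_{J'}^{1/3}\bigg(e_J\,2^{-k/2}\Big(\frac{\sigma(J')}{\sigma(J)}\Big)^{1/2}\bigg)^{2/3}.
\]
Each $J'$ belongs to $\cR(J)$ for at most $n$ intervals $J$. By H\"older's inequality and \eqref{tele}, the full intervals contribute at most $2(ne)^{1/3}(5e)^{2/3}$ to \eqref{double}.
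\end{proof}

\begin{lemma}\label{lower}
There is $w\in A_2^-$ with $\|T_n\|^2_{L^2_w\to L^2_w}\ge c\,n\Gamma\,[w]_{A_2^-}$.
\end{lemma}

\begin{proof}
Let $\theta<1/2$ solve $\theta(1-\theta)=4\rho^2$; then $n\theta\le1/2$. We define two probability densities on $U$. The density $\omega$ passes the fraction $(1-\theta)/2$ of the mass of $J$ to each $L_i$, and the fraction $\theta/2$ to each $R_i$. For $\sigma$ the two fractions are interchanged. On a leaf, $\sigma$ is spread uniformly over the left half and $\omega$ over the right half. Then $\sigma(J)\omega(J)=|J|^2$ for all intervals of the construction.

We claim that
\begin{equation}\label{one}
\sigma(a,b)\,\omega(b,c)\le4(c-a)^2\qquad(a<b<c).
\end{equation}
We may assume that $(a,c)$ meets $U$. Let $J$ be the smallest interval of the construction which contains $(a,c)\cap U$. If $J$ is a leaf, the claim follows from the values of the densities. If $(a,c)$ meets both $B_1(J)$ and $B_2(J)$, then $c-a\ge|J|/2$, and the claim follows again. Otherwise $(a,c)$ meets exactly the children $L_i$ and $R_i$ for one $i$, and $c-a\ge\rho|J|$. Now either $(a,b)$ misses $R_i$ or $(b,c)$ misses $L_i$. The product is accordingly at most $2\sigma(L_i)\omega(L_i)$ or $2\sigma(R_i)\omega(R_i)$, and both equal $2\rho^2|J|^2$.

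For large $\kappa$ let $w=\omega$ on the right halves of the leaves, $w=1/(\kappa\sigma)$ on the left halves, and $w=\kappa^{-1/2}$ on $\R_+\setminus U$. As $\kappa\to\infty$, we have $w\to\omega$ and $1/(\kappa w)\to\sigma$ uniformly. Since the densities are bounded, \eqref{one} gives $[w]_{A_2^-}\le5\kappa$ for large $\kappa$. Moreover $\int\omega^2/w=1$ and $1/w\ge\kappa\sigma$. By duality,
\[
\|T_n\|^2_{L^2_w\to L^2_w}\ge\kappa\int(T_n^*\omega)^2\sigma\ud t,\qquad T_n^*\omega=\sum_{J\in\cT}\frac{\lambda_J\omega(J)}{2|J|}\chi_{U\cap B_1(J)}.
\]
In the square we keep only the pairs $(J,J')$ with $J'\in\cR(J)$ and $J'\subseteq B_1(J)$. With $e_J=\lambda_J^2\omega(J)$, identity \eqref{lam} yields
\[
\int(T_n^*\omega)^2\sigma\ud t\ge\frac1{16}\sum_{J\in\cT}e_J\,(n-1-h(J)).
\]
In a block $\cR(J_*)$, the sum of $e_J$ over $\cR_k(J_*)$ equals $(1-\theta)^{-k}\omega(J_*)$, which lies between $\omega(J_*)$ and $2\omega(J_*)$. The right-hand side is therefore at least $\frac{n-1}{64}\sum e_J$, and $\sum e_J\ge\Gamma$ by \eqref{budget}.
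\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Write $\Gamma_n$ for $\Gamma$, and let $T=\sum_{n\ge2}(n^{1/3}\Gamma_n)^{-1/2}T_n$. The summands act on the disjoint intervals $[n,n+1)$, so the norm of $T$ on a weighted $L^2$ space is the supremum of their norms. The first supremum in the theorem is finite by Lemma \ref{upper}. The second is at least $cn^{1/3}$ for every $n$, by Lemma \ref{lower}.
\end{proof}

\section{Application to maximal regularity}\label{s6}

\subsection{Autonomous problems}
Let $-A$ generate a $C_0$-semigroup on $X$, and consider
\[
\dot u+Au=f\ \text{ on }\R_+,\qquad u(0)=0 .
\]
We say that $A$ has \emph{$\E$-maximal regularity on $\R_+$} if there is $C$ with the following property. For every $f\in L_c^\infty(\R_+;X)\cap\E(\R_+;X)$, the mild solution $u$ takes values in $D(A)$ almost everywhere, and $\|Au\|_\E\le C\|f\|_\E$.

\begin{theorem}\label{heat}
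For a Banach function space $\E$ over $\R_+$ the following are equivalent.
\begin{itemize}
\item[(a)] $\E$ is admissible.
\item[(b)] Every operator $A$, on any Banach space, which has $L^{p_0}$-maximal regularity on $\R_+$ for some $p_0\in(1,\infty)$ has $\E$-maximal regularity on $\R_+$.
\item[(c)] The operator $-\partial_x^2$ on $L^2(\R)$ has $\E$-maximal regularity on $\R_+$.
\end{itemize}
The constant in (b) is at most $C_A\,m_-m_+$. For $\E=L^p_w$ with $w\in A_p^-$ it is at most $C_{A,p}[w]_{A_p^-}^{\max\{1,1/(p-1)\}}$.
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). Maximal regularity on $\R_+$ implies that the semigroup is bounded and analytic \cite{KW}. The operator $Tf=Au$ has the kernel $Ae^{-(t-s)A}\chi_{\{s<t\}}$. Since $|A^2e^{-tA}|\le Ct^{-2}$, this kernel satisfies $(D_{1,+})$ and $(D'_{\infty,+})$. So $[T]_{1,1}<\infty$, and Theorem \ref{dom} gives $\Lambda(f,g)\le C_A\int M^-f\,M^+g$. This proves (b) with the first bound. The second bound is Theorem \ref{sharp}.

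(b)$\Rightarrow$(c). By Plancherel's theorem, $-\partial_x^2$ has $L^2$-maximal regularity.

(c)$\Rightarrow$(a). Take finitely many $h_i>0$ and $0\le\phi_i\in L_c^\infty(\R_+)\cap\E$. Choose unit vectors $e_i\in L^2(\R)$ whose Fourier transforms live on pairwise disjoint subsets of the sets $\{1/h_i\le\xi^2\le2/h_i\}$. For $f=\sum\phi_ie_i$ we have $|f|^2=\sum\phi_i^2$. The Fourier transform of $Au(t)$ is
\[
\sum_i\hat e_i(\xi)\int_0^t\xi^2e^{-(t-s)\xi^2}\phi_i(s)\ud s .
\]
Where $\hat e_i\ne0$, the integral is at least $e^{-2}\cA_{h_i}\phi_i(t)$. Hence $|Au|^2\ge e^{-4}\sum(\cA_{h_i}\phi_i)^2$, and \eqref{sq} holds for such families. It extends to all families by the Fatou property, and Proposition \ref{nec} applies.
\end{proof}

\subsection{Problems without kernel estimates}
For the nonautonomous problem
\begin{equation}\label{non}
\dot u+A(t)u=f\ \text{ on }\R_+,\qquad u(0)=0,
\end{equation}
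the one-sided estimates of \cite[Section 5]{CK} are obtained under Kato-Tanabe or Acquistapace-Terreni conditions, which serve to control the kernel. Theorem \ref{main} requires no regularity of $t\mapsto A(t)$.

\begin{corollary}
Let $p\in(1,\infty)$. Assume that \eqref{non} has a solution for every $f\in L^p(\R_+;X)$, and that solutions are unique on every interval $(0,\tau)$. Assume further that $Tf=A(\cdot)u$ is bounded on $L^p(\R_+;X)$, with $N_p(T,\kappa)<\infty$ for all $\kappa$. Then $T$ extrapolates to a bounded operator on $\E(\R_+;X)$ for every admissible $\E$, and in particular on $L^q_w(\R_+;X)$ for all $q\in(1,\infty)$ and $w\in A_q^-$.
\end{corollary}

\begin{proof}
Uniqueness makes $T$ causal, so Theorem \ref{main} applies.
\end{proof}

Estimates with Muckenhoupt weights in time are known for large classes of parabolic equations whose coefficients are only measurable in time; see Gallarati \& Veraar \cite{GV} and Dong \& Kim \cite{DK}. The same argument applies to second order, Volterra and fractional problems, since it uses nothing about the equation except linearity and uniqueness. Estimates on a bounded interval $(0,\tau)$ are covered by passing to the causal operator $\chi_{(0,\tau)}T$.

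\end{document}
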